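\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}

\title{A Simpler Reduction to Public Coins for\\ Differentially Private Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du, Dwork, Tankala, and Zhang recently showed that a one-round
$(\eps,\delta)$-differentially private proof of a distribution property, using $s$
samples, can be made public-coin when $\eps=O(1/\sqrt s)$ and $\delta=O(1/s^{5/2})$.
Their argument passes through max-information, perfect generalization, and
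replicability. We give a short proof that uses none of these. It has two parts:
\begin{itemize}
\item The Efron--Stein inequality, applied to square roots of probabilities, shows
that the distribution of the verifier's message barely depends on its sample.
\item A modified acceptance rule turns any such verifier into a public-coin verifier,
whose privacy follows from the monotonicity of $x/(x+y)$.
\end{itemize}
Every parameter of the original reduction is matched or improved. In particular,
$\delta=O(1/s)$ suffices. For locally private messages, a small constant privacy
parameter suffices in place of $O(1/\sqrt{\log s})$.
\end{abstract}

\section{Introduction}

What does a verifier gain by hiding its coins? For a fixed input, Goldwasser and
Sipser~\cite{GS86} showed that it gains very little. For a distribution accessed
through samples, Chiesa and Gur~\cite{CG18} showed that it can gain a great deal,
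because its messages can depend on a sample that the prover has not seen.

Differential privacy (DP)~\cite{DMNS06} limits exactly this dependence. The main
theorem of Du, Dwork, Tankala, and Zhang~\cite[Theorem 3.1]{DDTZ26} says that a strong
enough limit removes the advantage. If $\eps=O(1/\sqrt s)$ and $\delta=O(1/s^{5/2})$,
then every one-round $(\eps,\delta)$-DP proof with $s$ samples can be replaced by a
$(4\eps,120\pi\delta)$-DP public-coin (AM) proof with $s$ samples and comparable
communication.

Their proof, the only one we know of, first makes the verifier's message replicable.
This takes three imported results. Privacy bounds max-information~\cite{RRST16}, which
gives one-way perfect generalization, which in turn gives replicability~\cite{BGH23}.
They then build an AM protocol from the replicable one. Its soundness is proved by
comparing the verifier with an averaged verifier. Its privacy is proved by clipping the
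transcript probabilities and differentiating along a path from the original
probabilities to the clipped ones.

We shorten both halves. The three imported results are replaced by
Lemma~\ref{lem:stable}, whose proof is one paragraph. In the protocol
(Theorem~\ref{thm:am}), soundness becomes a union bound, and privacy needs neither
clipping nor interpolation. The deepest outside fact used is the Efron--Stein
inequality. We also give a direct proof of the result of~\cite{DDTZ26} for local
privacy, which there relies on the shuffling theorem of Feldman, McMillan, and
Talwar~\cite{FMT21}.

\subsection{Additional Related Work}

The outline of our protocol is that of~\cite[Section 4]{DDTZ26}, whose use of hashing
is in the spirit of~\cite{GS86}. We keep their pairwise independent thresholds, their
honest prover and the second-moment argument for it, and their idea of a quadratic soft
threshold. They also anticipated, in a footnote, that full replicability should be
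unnecessary. Our acceptance rule chooses an outcome in proportion to a weight, as the
exponential mechanism does~\cite{MT07}.

The stability notion below is a form of the TV indistinguishability of Kalavasis
{\it et al.}~\cite{KKMV23}. Closest to Lemma~\ref{lem:stable} is the argument of Cummings
{\it et al.}~\cite{CLNRW16}, who handle pure DP by applying McDiarmid's inequality to the
logarithm of each output probability. Ghazi {\it et al.}~\cite{GKKMMZ23} extend it to
approximate DP through a robust version of that inequality, assuming that
$\eps\sqrt{s\log(1/\delta)}$ is small. Those works obtain high-probability bounds,
whereas we need only an expectation. The Euclidean geometry of square roots of
probabilities is a familiar tool in information complexity; see~\cite{Jay09}. Finally,
Lemma~\ref{lem:local} is a version of the second-moment calculation used to show that
weak dependence between permuted databases is undetectable~\cite{KN22,EH23,PH23}.

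\section{Preliminaries}

Let $D$ be an unknown distribution on a finite domain. In a \emph{one-round proof}, the
verifier draws $S\sim D^s$, sends a randomized message $m\in\{0,1\}^\ell$, receives a
reply $a\in\{0,1\}^{c-\ell}$, and accepts or rejects. The sample complexity is $s$ and
the communication complexity is $c$. The prover knows $D$ but does not see $S$. The
proof is \emph{public-coin}, or AM, if the verifier's message is a uniformly random
string independent of $S$. As in~\cite{DDTZ26}, running time is unrestricted.

A proof for a property $P$ has \emph{completeness} $\alpha$ if the honest prover is
accepted with probability at least $\alpha$ whenever $D$ has $P$. It has
\emph{soundness} $\beta$ if every prover is accepted with probability at most $\beta$
whenever $D$ is far from $P$. The meaning of ``far'' plays no role below.

\begin{definition}
Two distributions are \emph{$(\eps,\delta)$-close} if the probability of any event
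under either one is at most $e^\eps$ times its probability under the other, plus
$\delta$. A proof is \emph{$(\eps,\delta)$-DP} if, against every prover, adjacent
datasets produce $(\eps,\delta)$-close transcripts. A transcript includes the
verifier's decision.
\end{definition}

Adjacency may mean adding or removing one element, or replacing one; our proofs cover
both conventions. By averaging, it suffices to consider deterministic provers.

For a fixed dataset $S$, let $p_S(m)$ be the probability that the verifier sends $m$.
Split it as
\[
 p_S(m)=q_S(m,a)+n_S(m,a),
\]
where $q_S(m,a)$ is the probability of sending $m$ and then accepting the reply $a$,
and $n_S(m,a)$ is the probability of sending $m$ and then rejecting $a$. Let
$\mu=\E_{S\sim D^s}\,p_S$.

\begin{definition}
The verifier's message is \emph{$\rho$-stable} if $\E_{S\sim D^s}\TV(p_S,\mu)\le\rho$
for every $D$.
\end{definition}

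For independent $S,T\sim D^s$, convexity gives
\begin{equation}\label{eq:convex}
 \E\TV(p_S,\mu)\le\E\TV(p_S,p_T).
\end{equation}
A message is \emph{$\rho$-replicable} if runs on $S$ and $T$ with the same coins
disagree with probability at most $\rho$. Such runs couple $p_S$ and $p_T$, so a
$\rho$-replicable message is $\rho$-stable.

Let $S^{(i)}$ be $S$ with its $i$th entry replaced by $T_i$. The \emph{Efron--Stein
inequality}~\cite[Theorem 3.1]{BLM13} states that every real function $g$ of the sample
satisfies
\begin{equation}\label{eq:es}
 \E\bigl(g(S)-g(T)\bigr)^2\le\sum_{i=1}^s\E\bigl(g(S)-g(S^{(i)})\bigr)^2 .
\end{equation}
Throughout, $x_+=\max\{x,0\}$.

\section{Technical Overview}

\begin{theorem}[Informal; see Corollary~\ref{cor:main}]
If $s(\eps^2+\delta)$ is at most a small absolute constant, then a one-round
$(\eps,\delta)$-DP proof with $s$ samples and communication $c$ yields a one-round
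$(4\eps,120\pi\delta)$-DP AM proof for the same property, with $s$ samples and
communication at most $3c$.
\end{theorem}

The public coins assign a random threshold $u_m$ to each message $m$. The prover
proposes a pair $(m,a)$, and the verifier accepts with odds
\[
 q_S(m,a)^2\;:\;n_S(m,a)^2+u_m^2 .
\]
The acceptance probability is at most $q_S(m,a)/(2u_m)$. This bound is linear in $q_S$,
so we can average it over the sample and apply the original soundness guarantee. Each
side of the odds involves just one probability of the original protocol, so privacy can
be checked one side at a time. The squares make the additive privacy error decay like
$u_m^{-2}$, which is integrable.

Stability is needed only for completeness, since the honest prover knows $\mu$ but not
$p_S$. To obtain it, view $\sqrt{p_S}$ as a unit vector. By privacy, changing one sample
moves this vector a squared distance of $O(\eps^2+\delta)$. By~\eqref{eq:es}, redrawing
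all $s$ samples moves it an expected squared distance at most $s$ times that bound.

\section{Reduction from Private Coin DP Proofs to AM Protocols}

\begin{theorem}\label{thm:am}
Suppose a one-round proof for $P$ has sample complexity $s$, communication complexity
$c$, completeness $0.999$, soundness $0.001$, and a $0.001$-stable message. Then $P$ has
a one-round AM proof with sample complexity $s$, communication complexity
$c+2\ell\le3c$, and the following guarantees.

\smallskip
\textbf{Completeness:} If $D$ has $P$, the honest prover is accepted with probability
at least $0.74$.

\textbf{Soundness:} If $D$ is far from $P$, every prover is accepted with probability
at most $0.06$.

\textbf{Privacy:} For any $\eps,\delta\ge0$, if the original proof is
$(\eps,\delta)$-DP, then the new proof is $(4\eps,120\pi\delta)$-DP.
\end{theorem}

\begin{proof}
We may assume $\ell\ge1$. Identify the messages with the field of $L=2^\ell$ elements,
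and number these elements $1,\dots,L$. The protocol is as follows.
\begin{enumerate}
\item The verifier sends a uniformly random pair $r=(r_0,r_1)$ of field elements. For
each $m$, let $u_m$ be the number of the element $r_0+r_1m$, divided by $20L$.
\item The prover sends a pair $(m,a)$.
\item The verifier draws $S\sim D^s$ and accepts with probability
\[
 F=\frac{q_S(m,a)^2}{q_S(m,a)^2+n_S(m,a)^2+u_m^2}.
\]
\end{enumerate}
The sample and communication complexities are as claimed. The thresholds $u_m$ are
pairwise independent and uniform on $\{j/(20L):1\le j\le L\}$. Comparing a sum with an
integral, we get
\begin{equation}\label{eq:grid}
 \Pr[u_m\le t]\le20t
 \qquad\text{and}\qquad
 \E\,g(u_m)\le20\int_0^\infty g(u)\,du
\end{equation}
for every $t\ge0$ and every nonincreasing $g\ge0$.

\paragraph{Completeness}
Call $m$ \emph{eligible} if $u_m\le0.3\,\mu(m)$. The honest prover sends the first
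eligible $m$ together with the original honest reply $f(m)$. If no message is eligible,
it sends anything.

An eligible message exists with probability at least $5/6$. This is clear if some
$\mu(m)\ge1/6$. Otherwise each $m$ is eligible with probability at least $6\mu(m)-1/L$,
so the number $Z$ of eligible messages has $\E Z\ge5$. By Cauchy--Schwarz and pairwise
independence,
\[
 \Pr[Z>0]\ge\frac{(\E Z)^2}{\E[Z^2]}\ge\frac{(\E Z)^2}{\E Z+(\E Z)^2}\ge\frac56 .
\]

For $\mu(m)>0$, define the relative error
\[
 \eta_S(m)=\frac{n_S(m,f(m))+(\mu(m)-p_S(m))_+}{\mu(m)} .
\]
The original completeness and stability give $\sum_m\mu(m)\,\E_S\,\eta_S(m)\le0.002$.
Dropping arguments, we have $n\le\eta\mu$ and $q=p-n\ge(1-\eta)\mu$. So if $m$ is
eligible and $\eta\le1$, then
\[
 F\ge\frac{(1-\eta)^2}{(1-\eta)^2+\eta^2+0.09}\ge\frac{1-2\eta}{1.09},
\]
and the final bound on $F$ is trivial if $\eta>1$. By~\eqref{eq:grid}, each $m$ is
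eligible with probability at most $6\mu(m)$, independently of $S$. Hence
\[
 \Pr[\text{accept}]\ge\frac{5/6-2\cdot6\cdot0.002}{1.09}>0.74 .
\]

\paragraph{Soundness}
Let $v(m)=\max_a\E_S\,q_S(m,a)$. The best prover in the original protocol is accepted
with probability $\sum_mv(m)$, so this sum is at most $0.001$. We have
$F\le q_S(m,a)/(2u_m)$, and $S$ is independent of the interaction. Given $r$, any
prover is therefore accepted with probability at most $Y=\max_m v(m)/(2u_m)$. A union
bound and~\eqref{eq:grid} give $\Pr[Y\ge t]\le\sum_m10\,v(m)/t\le0.01/t$. Hence
\[
 \Pr[\text{accept}]\le\E\min\{1,Y\}\le\int_0^1\min\{1,0.01/t\}\,dt
 =0.01\,(1+\ln100)<0.06 .
\]

\paragraph{Privacy}
Fix adjacent datasets $S,S'$ and put $\lambda=e^\eps$. Unprimed quantities refer to $S$
and primed ones to $S'$. Define
\[
 d(m)=\max_{a,\;z\in\{q,n\}}\bigl(z(m,a)-\lambda z'(m,a)\bigr)_+
     +\max_{a,\;z\in\{q,n\}}\bigl(z'(m,a)-\lambda z(m,a)\bigr)_+ .
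\]
Each of the two terms sums over $m$ to at most $\delta$. To see this, apply the
original privacy guarantee to the prover that answers each $m$ with the maximizing $a$.
The event to use consists of the maximizing transcripts $(m,a,\text{decision})$ for
those $m$ where the term is positive. Thus $\sum_md(m)\le2\delta$.

Now fix $r$ and $(m,a)$, and write $u=u_m$, $p=p_S(m)$, $d=d(m)$, and
\[
 w=p+d,\qquad \Delta=w^2-p^2=2pd+d^2 .
\]
For $z\in\{q,n\}$ we have $z\le p$ and $(z-d)_+/\lambda\le z'\le\lambda(z+d)$. Squaring
gives
\[
 (z^2-\Delta)/\lambda^2\le (z')^2\le\lambda^2(z^2+\Delta).
\]
Since $\lambda\ge1$, these bounds remain true when $u^2$ is added to both $z^2$ and
$(z')^2$. So they hold for the weight $q^2$ of accepting and for the weight $n^2+u^2$ of
rejecting. Let $x$ be the weight of either decision and $y$ the weight of the other. If
$x>\Delta$, monotonicity gives
\[
 \lambda^4\,\frac{x'}{x'+y'}
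 \ge\lambda^4\,\frac{x-\Delta}{(x-\Delta)+\lambda^4(y+\Delta)}
 \ge\frac{x-\Delta}{x+y},
\]
and the outer inequality is trivial if $x\le\Delta$. Using $x+y\ge p^2/2+u^2$ and
$\Delta\le2dw$, we obtain
\[
 \frac{x}{x+y}-\lambda^4\,\frac{x'}{x'+y'}
 \le\min\Bigl\{1,\frac{\Delta}{x+y}\Bigr\}
 \le\frac{2\Delta}{x+y+\Delta}
 \le\frac{4dw}{w^2/2+u^2}=:g_m(u).
\]
The function $g_m$ does not depend on $a$, is nonincreasing, and has integral
$2\sqrt2\,\pi\,d(m)$ over $(0,\infty)$.

Finally, fix a prover and a set $E$ of transcripts. Given $r$, the event $E$ is
impossible, certain, or a single decision. Whichever pair the prover chooses,
\eqref{eq:grid} therefore yields
\[
 \Pr[E\mid S]-e^{4\eps}\Pr[E\mid S']\le\sum_m\E\,g_m(u_m)
 \le20\cdot2\sqrt2\,\pi\cdot2\delta\le120\pi\delta. \qedhere
\]
\end{proof}

It remains to show that a private message is stable.

\begin{lemma}\label{lem:stable}
Suppose $p_S$ and $p_{S'}$ are $(\eps,\delta)$-close whenever $S$ and $S'$ differ in one
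coordinate. Then the message is $\rho$-stable, where
$\rho^2=s\bigl((e^{\eps/2}-1)^2+2\delta\bigr)$.
\end{lemma}

\begin{proof}
For $x\ge y\ge0$,
\[
 (\sqrt x-\sqrt y)^2\le(e^{\eps/2}-1)^2\,y+(x-e^\eps y)_+ ,
\]
because the left side increases in $x$ with slope at most $1$ and equals the first term
on the right at $x=e^\eps y$. Let $x$ and $y$ be the larger and the smaller of $p_S(m)$
and $p_{S^{(i)}}(m)$, and sum over $m$. The terms $(x-e^\eps y)_+$ contribute at most
$\delta$ for each of the two orderings, so
\[
 \bigl\|\sqrt{p_S}-\sqrt{p_{S^{(i)}}}\bigr\|_2^2\le(e^{\eps/2}-1)^2+2\delta .
\]
Applying~\eqref{eq:es} to $g(S)=\sqrt{p_S(m)}$ and summing over $m$ gives
$\E\|\sqrt{p_S}-\sqrt{p_T}\|_2^2\le\rho^2$. By Cauchy--Schwarz,
\[
 \TV(p_S,p_T)\le\tfrac12\,\|\sqrt{p_S}-\sqrt{p_T}\|_2\,\|\sqrt{p_S}+\sqrt{p_T}\|_2
 \le\|\sqrt{p_S}-\sqrt{p_T}\|_2 .
\]
Thus $\E\TV(p_S,p_T)\le\rho$, and~\eqref{eq:convex} finishes the proof.
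\end{proof}

\begin{corollary}[Main theorem]\label{cor:main}
Suppose $P$ has a one-round $(\eps,\delta)$-DP proof with sample complexity $s$,
communication complexity $c$, completeness $0.999$, and soundness $0.001$. If
$s(\eps^2+\delta)\le10^{-7}$, then $P$ has a one-round $(4\eps,120\pi\delta)$-DP AM proof
with sample complexity $s$, communication complexity at most $3c$, completeness $0.74$,
and soundness $0.06$.
\end{corollary}

\begin{proof}
Under either convention, replacing one coordinate takes at most two adjacency steps.
Since $1+e^\eps\le3$, the two message distributions are $(2\eps,3\delta)$-close.
Lemma~\ref{lem:stable} gives $\rho$-stability with
$\rho^2=s((e^\eps-1)^2+6\delta)\le6s(\eps^2+\delta)<10^{-6}$. Now apply
Theorem~\ref{thm:am}.
\end{proof}

\begin{remark}
This recovers the theorem of~\cite{DDTZ26} in full. Its formal version, in Section~4 of
that paper, starts from the same completeness and soundness. It takes
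$\eps=\rho/\sqrt{8s\log(1/\rho)}$ and $\delta\le\eps\rho^6/s^2$ for a sufficiently small
constant $\rho$, which implies our hypothesis. It obtains the same privacy and sample
complexity, completeness $0.733$, and soundness $0.0943$. Its communication, stated
informally as $c$, is $O(c)$ plus the length of a random seed.
\end{remark}

\subsection{Locally Private Messages}

Theorem~\ref{thm:am} also gives the companion result for local privacy, with a constant
in place of $O(1/\sqrt{\log s})$. As in~\cite{DDTZ26}, the verifier first shuffles its
sample.

\begin{definition}
A message is \emph{$\eps_0$-locally private} if it has the form
$(R_1(S_1),\dots,R_s(S_s))$, where the randomizers $R_i$ use independent coins and their
output probabilities satisfy $R_i(y\mid x)\le e^{\eps_0}R_i(y\mid x')$ for all $x,x',y$.
\end{definition}

\begin{lemma}\label{lem:local}
Suppose $\gamma=e^{\eps_0}-1<1$. An $\eps_0$-locally private message computed from a
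uniformly permuted sample is $\rho$-stable with $\rho=\gamma/(2\sqrt{1-\gamma^2})$.
\end{lemma}

\begin{proof}
Here $\mu$ is the product of the distributions $\mu_i=\E_{x\sim D}R_i(\cdot\mid x)$.
Discard outputs with $\mu_i(y)=0$, which by privacy never occur, and put
$h_i(y,x)=R_i(y\mid x)/\mu_i(y)-1$. Then $|h_i|\le\gamma$. Also, $h_i$ has mean zero over
$y\sim\mu_i$ for each $x$, and over $x\sim D$ for each $y$. For independent $M\sim\mu$
and $S\sim D^s$, averaging over a uniform permutation $\sigma$ gives
\[
 \Lambda:=\frac{p_S(M)}{\mu(M)}
 =\E_\sigma\prod_{i=1}^s\bigl(1+h_i(M_i,S_{\sigma(i)})\bigr)
 =\E_\sigma\sum_{I\subseteq[s]}\prod_{i\in I}h_i(M_i,S_{\sigma(i)}).
\]
The products indexed by $(\sigma,I)$ and $(\tau,J)$ are orthogonal unless $I=J$ and
$\sigma(I)=\tau(I)$, since otherwise some $M_i$ or some $S_j$ occurs in exactly one
factor. For independent $\sigma$ and $\tau$, we have
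$\Pr[\sigma(I)=\tau(I)]=1/\binom{s}{|I|}$. Therefore
\[
 \E[\Lambda^2]\le\sum_{I\subseteq[s]}\frac{\gamma^{2|I|}}{\binom{s}{|I|}}
 =\sum_{k=0}^s\gamma^{2k}\le\frac1{1-\gamma^2}.
\]
Since $\E\Lambda=1$, we conclude that
$\E\TV(p_S,\mu)=\frac12\E|\Lambda-1|\le\frac12\sqrt{\E[\Lambda^2]-1}\le\rho$.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:am} remains true if the message is assumed to be $0.001$-locally
private instead of $0.001$-stable.
\end{corollary}

\begin{proof}
Let the original verifier begin by permuting its sample uniformly. Completeness and
soundness are unchanged, because the sample is i.i.d. Privacy is preserved, because
uniform permutations of adjacent datasets can be coupled to remain adjacent. By
Lemma~\ref{lem:local}, the message is now $0.001$-stable.
\end{proof}

\section{Future Work}
\begin{enumerate}
\item Does the reduction extend to many rounds with only a constant-factor loss in
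privacy?
\item The new verifier evaluates $q_S$ and $n_S$ exactly. Is there a reduction that also
preserves the verifier's running time up to a polynomial?
\end{enumerate}

\end{document}
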